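\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\boldsymbol{m}}
\newcommand{\f}{\boldsymbol{f}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Unbounded excess energy and LLG vortex dynamics]{Vortex dynamics with unbounded excess energy for the Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

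\begin{abstract}
We derive the motion law for the vortices of the Landau-Lifshitz-Gilbert equation when the initial energy is prescribed only to leading order, so that the number of bubbles may be unbounded. Up to the first collision, the vortices obey a convexified Thiele equation, and the convex set in this law is optimal. We also find an energy threshold below which the gyrovectors cannot change. It is positive for every half-integer charge. For the charges $\pm\frac12$ it equals $4\pi$, which is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The magnetization of a thin easy-plane ferromagnet is described by a map $\m=(m,m_3):\Omega\to\Stwo\subset\C\times\R$ on a planar domain. In a standard model its energy is
\[
E_\e(\m)=\int_\Omega e_\e(\m)\,dx,\qquad e_\e(\m)=\frac12|\nabla\m|^2+\frac{m_3^2}{2\e^2},
\]
and it evolves by the Landau-Lifshitz-Gilbert (LLG) equation
\begin{equation}\label{LLG}
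\p_t\m=\m\times(\alpha_\e\p_t\m-\f),\qquad
\f=\Delta\m+|\nabla\m|^2\m-\frac{m_3\mathbf e_3-m_3^2\m}{\e^2}.
\end{equation}
For small $\e$ the energy concentrates at vortices $a_1,\dots,a_N$. Each has a winding number $d_n=\pm1$ and a \emph{charge} $q_n\in\frac12+\Z$, which counts how often its core covers the sphere. The formal arguments of Thiele \cite{Th} and Huber \cite{Hu} lead to the law
\begin{equation}\label{Thiele}
(\pi\alpha_0+4\pi q_n i)\,\dot a_n+\nabla_nW(a)=0,\qquad n=1,\dots,N,
\end{equation}
where $W$ is the renormalized energy and $\nabla_n=\p/\p a_n$.

Kurzke, Melcher, Moser, and Spirn proved \eqref{Thiele}, with $q_n=\pm\frac12$, for well-prepared data \cite{KMMS11}; see also \cite{KMM}. In \cite{KMMS14} they treated data with \emph{bounded excess energy}, that is,
\begin{equation}\label{bounded}
E_\e(\m^0_\e)\le\pi N\log\frac1\e+C_0 .
\end{equation}
They obtained \eqref{Thiele} along a subsequence, on some time interval, with piecewise constant charges $q_n(t)$ that are left undetermined. To our knowledge this is the strongest result so far. Later work on a related Ginzburg-Landau flow \cite{Ch} assumes well-prepared data.

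In \cite{KMMS14}, condition \eqref{bounded} controls the kinetic energy, gives compactness away from the vortices, and limits the number of bubbles. We remove this condition. We also give a criterion under which the charges stay constant, so that the trajectories are determined by the initial data.

\subsection{Mathematical setting and results}

Let $\Omega\subset\R^2$ be smooth, bounded, and simply connected. We impose either homogeneous Neumann conditions or the Dirichlet condition $\m=(g,0)$ with $g\in C^\infty(\p\Omega;\mathbb S^1)$. We write $L=\log\frac1\e$ and assume that $\alpha_\e L\to\alpha_0\in(0,\infty)$. The planar Jacobian and the vorticity are
\[
J(m)=\det\nabla m,\qquad \omega(\m)=\langle\m,\p_1\m\times\p_2\m\rangle .
\]
For $a\in\Omega^N$, let $\rho(a)$ be the least of the numbers $\frac12|a_l-a_n|$, $l\ne n$, and $\dist(a_n,\p\Omega)$.

Fix $a^0$ with $\rho(a^0)>0$ and $d\in\{\pm1\}^N$. We consider smooth data $\m^0_\e$, with the prescribed boundary values in the Dirichlet case, such that
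\begin{equation}\label{H}
E_\e(\m^0_\e)\le\pi NL+o(L),\qquad J(m^0_\e)\to\pi\sum_{n=1}^Nd_n\delta_{a^0_n}.
\end{equation}
Convergence of densities is in the sense of distributions. Given the second condition, the first only says that $e_\e(\m_\e^0)/L\to\pi\sum_n\delta_{a_n^0}$ as measures on $\overline\Omega$. As in \cite{KMMS14}, $\m_\e$ denotes the energy decreasing solution of \eqref{LLG} with these data; see Section~\ref{sec:LLG}.

Equation \eqref{Thiele} reads $\dot a_n=-\lambda(q_n)\nabla_nW(a)$. Here and below,
\[
\lambda(q)=\frac1{\pi\alpha_0+4\pi qi},\qquad K=\overline{\operatorname{conv}}\,\{\lambda(q):q\in\tfrac12+\Z\}\subset\C .
\]
The extreme points of $K$ are the numbers $\lambda(q)$ and $0$. They lie on the circle $\Re\lambda=\pi\alpha_0|\lambda|^2$.

\begin{theorem}\label{thm:main}
Assume \eqref{H}. Every sequence $\e\to0$ has a subsequence for which there exist $T\in(0,\infty]$ and a locally Lipschitz curve $a:[0,T)\to\Omega^N$, with $a(0)=a^0$ and $\rho(a)>0$, such that
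\begin{equation}\label{conv}
\frac{e_\e(\m_\e(t))}{L}\to\pi\sum_{n=1}^N\delta_{a_n(t)},\qquad J(m_\e(t))\to\pi\sum_{n=1}^Nd_n\delta_{a_n(t)}
\end{equation}
locally uniformly in $t\in[0,T)$. There are measurable functions $\lambda_n:[0,T)\to K$ with
\begin{equation}\label{relaxed}
\dot a_n=-\lambda_n\nabla_nW(a)\quad\text{almost everywhere.}
\end{equation}
If $T<\infty$, then $\rho(a(t))\to0$ as $t\to T$.
\end{theorem}

In particular $\frac{d}{dt}W(a)\le-\pi\alpha_0|\dot a|^2$. For Dirichlet conditions and equal winding numbers, $W\to\infty$ as $\rho\to0$ \cite{BBH}, and so $T=\infty$.

Under \eqref{bounded}, the motion law of \cite{KMMS14} holds on the whole maximal interval. By a \emph{bubble measure} for $a$ we mean a finite integer combination of Dirac masses in $\Omega\setminus\{a_1,\dots,a_N\}$.

\begin{theorem}\label{thm:bounded}
Assume \eqref{bounded} and \eqref{H}. Then the subsequence can be chosen such that for every $t\in[0,T)$,
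\begin{equation}\label{omega}
\omega(\m_\e(t))\to\omega_*(t)=4\pi\sum_{n=1}^Nq_n(t)\delta_{a_n(t)}+4\pi\beta(t),
\end{equation}
where $\beta(t)$ is a bubble measure for $a(t)$. The functions $q_n:[0,T)\to\frac12+\Z$ are piecewise constant, with finitely many discontinuities in each compact interval, and \eqref{Thiele} holds between these.
\end{theorem}

Note that we normalize $q_n$ so that $4\pi q_n$ is the total vorticity at $a_n$.

To control the charges, we assign a core energy to each of them. Let $\mathcal A_R$ be the set of all $\m\in H^1(B_R;\Stwo)$ with $\m=(x/|x|,0)$ on $\p B_R$. Let $\cQ(\m)=\frac1{4\pi}\int_{B_R}\omega(\m)\in\frac12+\Z$, and define
\begin{gather*}
\gamma_q(R)=\inf\Big\{\int_{B_R}e_1(\m):\m\in\mathcal A_R,\ \cQ(\m)=q\Big\}-\pi\log R,\\
\gamma_q=\lim_{R\to\infty}\gamma_q(R),\qquad
\kappa_q=4\pi-\max\{0,\ \gamma_q-\gamma_{q-1},\ \gamma_q-\gamma_{q+1}\}.
\end{gather*}

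\begin{theorem}\label{thm:stable}
We have $\kappa_q>0$ for every $q\in\frac12+\Z$, and $\kappa_{\pm1/2}=4\pi$. Assume \eqref{H}, and suppose that $\omega(\m^0_\e)\to4\pi\sum_nq^0_n\delta_{a^0_n}$ with $q^0\in(\frac12+\Z)^N$ and
\begin{equation}\label{threshold}
D:=\limsup_{\e\to0}\big(E_\e(\m^0_\e)-\pi NL\big)-W(a^0)-\sum_{n=1}^N\gamma_{q^0_n}<\min_n\kappa_{q^0_n}.
\end{equation}
Let $a:[0,T)\to\Omega^N$ be the maximal solution of \eqref{Thiele} with $q=q^0$ and $a(0)=a^0$. Then \eqref{conv} and \eqref{omega} hold for the entire family and all $t\in[0,T)$, with $q(t)=q^0$ and $\beta(t)=0$.
\end{theorem}

The last result shows in which sense these statements are optimal.

\begin{theorem}\label{thm:sharp}
For any $a^0$ and $d$, each of the following is realized by data satisfying \eqref{H}.
\begin{enumerate}
\item Given $q^0\in(\frac12+\Z)^N$, the hypotheses of Theorem~\ref{thm:stable} hold with $D=0$.
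\item Given $q^0\in\{\pm\frac12\}^N$, we have $\omega(\m^0_\e)\to4\pi\sum_nq^0_n\delta_{a^0_n}$ and $D=4\pi$, but the vortices solve \eqref{Thiele} with the charges $(-q^0_1,q^0_2,\dots,q^0_N)$.
\item Given any $C_\e\to\infty$, we have $E_\e(\m^0_\e)\le\pi NL+C_\e$ for small $\e$, and \eqref{conv} holds with $a(t)=a^0$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

Suppose that $\nabla_1W(a^0)\ne0$. By (3), the law \eqref{Thiele} can fail as soon as the constant in \eqref{bounded} is allowed to diverge. By (1) and (3), no smaller closed convex set can replace $K$. Alternating between the data of (1) and (2), we obtain a family that satisfies the hypotheses of \cite{KMMS14} and has different trajectories along different subsequences. This possibility was raised in \cite{KMMS14}.

As in \cite{KMMS11,KMMS14}, we combine the conservation laws for energy and vorticity. The Hodge decomposition of the supercurrent and the integration by parts of $\p_tm_3$ in time also come from \cite{KMMS14}. Since compactness is not available, we work with quantitative vortex positions, in the manner of Jerrard and Spirn \cite{JSp}. We show that bubbles carry no stress, and then that vorticity does not move away from the vortex paths. Finally, we choose a scale at which a vortex path is nearly straight. Most of its pieces then meet no bubble, and on these pieces \eqref{Thiele} holds.

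\section{Mathematical tools}

\subsection{Notation}

We identify $\R^2$ with $\C$, so that $i$ is the rotation by a right angle. A dot denotes the real scalar product in the plane. We write $\|\cdot\|_p$ for spatial $L^p$ norms and $\Omega_r(a)=\Omega\setminus\bigcup_n\overline{B_r(a_n)}$. The flat norm $\|\nu\|_U$ is the supremum of $\int\phi\,d\nu$ over all $1$-Lipschitz functions $\phi$ that vanish on $\p U$. The positive constants $c$ and $C$ are independent of $\e$.

Set
\[
h_0=\exp(-L^{1/3}).
\]
A quantity is \emph{moderate} if it is $O(h_0^{-C})$, and \emph{negligible} if it is $O(\e^c)$. Powers of $L$ are moderate. The product of a moderate and a negligible quantity is negligible.

\subsection{Energy density, vorticity, and the supercurrent}

The supercurrent $j=j(m)$ has the components $im\cdot\p_km$, and $\curl j=2J$. We have $|\omega|\le e_\e$, and direct computation (cf.\ \cite{KMM}) gives
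\begin{gather}
J=m_3\omega,\qquad\omega=3m_3J-\curl(m_3j),\label{omegaJ}\\
(1-m_3^2)\nabla\m\otimes\nabla\m=j\otimes j+\nabla m_3\otimes\nabla m_3.\label{tensor}
\end{gather}
Suppose that $\m\in H^1(B;\Stwo)$ has an $H^1$ trace on the boundary of the disk $B$, where $m=|m|e^{i\varphi}\neq0$ has winding number $k$. Away from the poles, the area form of $\Stwo$ is $-dm_3\wedge d\varphi$. Hence
\begin{equation}\label{degree}
\int_B\omega+\int_{\p B}m_3\,\p_\tau\varphi\in2\pi k+4\pi\Z .
\end{equation}

The next lemma is a version of Struwe's small energy estimate \cite{St}.

\begin{lemma}\label{lem:small}
There is a universal $\eta_0>0$ with the following property. Let $\e>0$, let $Q$ be a square of side $\ell$, and let $\m$ be smooth on the concentric square $3Q$ with $\int_{3Q}e_\e\le\eta_0$. Then
\[
\int_Q\Big(|\nabla^2\m|^2+|\nabla\m|^4+\frac{|\nabla m_3|^2}{\e^2}+\frac{m_3^2}{\e^4}\Big)\le C\int_{3Q}\Big(|\f|^2+\frac{e_\e}{\ell^2}\Big).
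\]
\end{lemma}

\begin{proof}
Put $w=(\nabla\m,m_3/\e)$, so that $\Delta\m-\e^{-2}m_3\mathbf e_3=\f-|w|^2\m$. Let $\eta$ be a cut-off function for $Q$ in $3Q$. We square the equation, multiply by $\eta^2$, and integrate by parts to obtain
\[
\int\eta^2\big(|\nabla w|^2+\e^{-4}m_3^2\big)\le C\int\eta^2\big(|\f|^2+|w|^4\big)+C\int|\nabla\eta|^2|w|^2.
\]
The embedding $W^{1,1}\subset L^2$, applied to $\eta|w|^2$, gives
\[
\int\eta^2|w|^4\le C\eta_0\int\big(\eta^2|\nabla w|^2+|\nabla\eta|^2|w|^2\big).
\]
For small $\eta_0$ the two inequalities imply the claim.
\end{proof}

\subsection{Renormalized energy}

The canonical harmonic map $m_*=m_*(\cdot\,;a)$ has values in $\mathbb S^1$. Its supercurrent $j_*$ satisfies $\div j_*=0$ and $\curl j_*=2\pi\sum_nd_n\delta_{a_n}$. On $\p\Omega$ we require $m_*=g$ or $j_*\cdot\nu=0$, respectively. The renormalized energy
\[
W(a)=\lim_{r\to0}\Big(\frac12\int_{\Omega_r(a)}|j_*|^2-\pi N\log\frac1r\Big)
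\]
is real analytic in $\{\rho>0\}$, by its representation through Green's functions. For $y\in\R^2$ write $S[y]=y\otimes y-\frac12|y|^2\mathrm{Id}$. If $X\in C_0^\infty(\Omega;\R^2)$ is constant near each $a_n$, then \cite{BBH,JSp}
\begin{equation}\label{gradW}
-\int_\Omega\nabla X:S[j_*]=\sum_nX(a_n)\cdot\nabla_nW(a).
\end{equation}

\subsection{Ginzburg-Landau estimates}

For a bounded open set $U\subset\R^2$ and $u\in H^1(U;\C)$ with $|u|\le1$, let
\[
G_\e(u;U)=\int_U\Big(\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\e^2}\Big).
\]
Then
\begin{equation}\label{EG}
\int_Ue_\e(\m)\ge G_\e(m;U)+\int_U\Big(\frac12|\nabla m_3|^2+\frac{m_3^2}{4\e^2}\Big).
\end{equation}
We use the following known results.

\begin{itemize}
\item[(G1)] \cite[Theorems 4.1 and 6.1]{SSbook}. Let $U$ be smooth, $0<b<\frac14$, and $G_\e(u;U)\le CL$. For small $\e$ there is a measure $\nu=\pi\sum_lk_l\delta_{x_l}$ with $k_l\in\Z$ such that $\|J(u)-\nu\|_U\le C\e^bL$ and $(1-b-o(1))L\,|\nu|(U)\le G_\e(u;U)$.

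\item[(G2)] \cite{CJ,AP}. If $\|J(u_\e)\pm\pi\delta_0\|_{B_r}\to0$, then
\[
\liminf_{\e\to0}\Big(G_\e(u_\e;B_r)-\pi\log\frac r\e\Big)\ge-C
\]
with a universal $C$. Also, $G_\e(u;B_r)\ge\pi\log\frac r\e-C$ whenever $u=x/|x|$ on $\p B_r$ \cite{BBH}.

\item[(G3)] \cite[Theorem 2.1]{JSo}. There are universal $c,C$ such that for Lipschitz functions $\phi$ with compact support in $U$, and $G=G_\e(u;U)$,
\[
\Big|\int\phi J(u)\Big|\le C\|\phi\|_\infty\frac GL+C\e^c\|\phi\|_{C^{0,1}}(1+G)(1+|U|).
\]

\item[(G4)] \cite{SSprod}. Suppose that $G_\e(u_\e(s);\Omega)\le\pi NL+C$ and $J(u_\e(s))\to\pi\sum_nd_n\delta_{a_n(s)}$ for $s\in[0,t]$, where $a$ is continuous and $\rho(a)>0$. If $\int_0^t\|\p_su_\e\|_2^2\le CL$, then
\[
\liminf_{\e\to0}\frac1L\int_0^t\|\p_su_\e\|_2^2\,ds\ge\pi\int_0^t|\dot a|^2\,ds.
\]
\end{itemize}

\section{The Landau-Lifshitz-Gilbert equation}\label{sec:LLG}

We recall the solution described in \cite[Section 3]{KMMS14}, whose construction follows \cite{St,Cha,GH}. We often omit the index $\e$. The map $\m$ is a global weak solution with non-increasing energy. For $t>0$ it is smooth except at finitely many points of $(0,\infty)\times\overline\Omega$. At each of these points an amount of energy is lost. This amount is at least $2\pi$, and at least the modulus of the vorticity lost there. Let $\sigma=\sigma_\e$ be the atomic measure in space-time that records the energy losses. Then
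\begin{equation}\label{energy}
E_\e(\m(t))+\alpha\int_0^t\|\p_t\m\|_2^2+\sigma((0,t]\times\overline\Omega)=E_\e(\m^0).
\end{equation}

Equation \eqref{LLG} is equivalent to $\f=\alpha\p_t\m+\m\times\p_t\m$. Define the energy flux, the vorticity flux, and the stress tensor by
\[
p=-\langle\p_t\m,\nabla\m\rangle,\qquad v=i\langle\m\times\p_t\m,\nabla\m\rangle,\qquad S=\nabla\m\otimes\nabla\m-e\,\mathrm{Id}.
\]
Where $\m$ is smooth, we have $\p_te+\div p=-\alpha|\p_t\m|^2$ and $\p_t\omega+\div v=0$, as well as
\begin{equation}\label{momentum}
\alpha p+iv=-\langle\f,\nabla\m\rangle=-\div S.
\end{equation}
Hence for $\phi\in C_0^\infty(\Omega)$ and $s<t$,
\begin{align}
\Big|\Big[\int\phi e\Big]_s^t-\int_s^t\!\!\int\nabla\phi\cdot p\Big|&\le\|\phi\|_\infty\big(E_\e(\m(s))-E_\e(\m(t))\big),\label{conse}\\
\Big|\Big[\int\phi\omega\Big]_s^t-\int_s^t\!\!\int\nabla\phi\cdot v\Big|&\le\int_{(s,t]\times\Omega}|\phi|\,d\sigma.\label{consw}
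\end{align}
Let $j_0=im\cdot\p_tm$, and let $V$ have the components $i\p_tm\cdot\p_km$. Then
\begin{gather}
\div j=\alpha j_0-\p_tm_3,\qquad\p_tj-\nabla j_0=2V,\label{current}\\
-iv=3m_3V-\p_t(m_3j)+\nabla(m_3j_0).\label{vV}
\end{gather}
The first identity is the third component of \eqref{LLG}, and the last is the space-time form of \eqref{omegaJ}. They hold across singular times, because $j$ and $m_3j$ are weakly continuous in $t$.

\section{The vortex positions}\label{sec:pos}

Until the end of Section~\ref{sec:law}, we assume \eqref{H} and fix $0<r_0<\rho(a^0)$ and $T_0<\infty$. Constants may depend on these numbers. By \eqref{energy},
\begin{equation}\label{crude}
\int_0^{T_0}\|\f\|_2^2\,dt\le CL^2,\qquad\int_0^{T_0}\big(\|p\|_1+\|v\|_1+\|V\|_1\big)^2dt\le CL^3.
\end{equation}
In the Neumann case let $U=\Omega$. In the Dirichlet case, extend $m$ by a fixed smooth $\mathbb S^1$-valued map to a smooth neighborhood $U$ of $\overline\Omega$.

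\begin{lemma}\label{lem:pos}
For small $\e$ there are $T_\e\in(0,T_0]$ and a curve $\xi:[0,T_\e]\to\Omega^N$ with $\xi(0)\to a^0$ and $\rho(\xi)\ge r_0$, such that $T_\e=T_0$ or $\rho(\xi(T_\e))=r_0$. Uniformly in $t\in[0,T_\e]$,
\begin{gather}
\Big\|J(m(t))-\pi\sum_nd_n\delta_{\xi_n(t)}\Big\|_U\le\e^c,\qquad\int_0^{T_\e}|\dot\xi|^2\le CL^3,\label{xi}\\
\int_{B_{h_0}(\xi_n(t))}e=\pi L+o(L),\qquad\int_{\Omega_{h_0}(\xi(t))}e=o(L),\label{conc}\\
\int_0^{T_\e}\|\p_t\m\|_2^2=o(L^2).\label{kin}
\end{gather}
\end{lemma}

\begin{proof}
Let $b=1/(4N+4)$ and $t_k=k\e^{b/2}$. Apply (G1) at time $t_k$. The resulting measure $\nu_k$ has mass at most $\pi N$. Since $\p_tJ=\curl V$,
\[
\|\nu_{k+1}-\nu_k\|_U\le\int_{t_k}^{t_{k+1}}\|V\|_1\,dt+C\e^bL,
\]
and this is negligible by \eqref{crude}. By \eqref{H}, we have $\nu_0=\pi\sum_nd_n\delta_{\xi_n(0)}$ with $\xi(0)\to a^0$.

Suppose that $\nu_k=\pi\sum_nd_n\delta_{\xi_n(t_k)}$ and $\rho(\xi(t_k))\ge r_0$. Testing with the functions $(r_0-|x-\xi_n(t_k)|)_+$, we see that $\nu_{k+1}$ has the same form and that $|\xi(t_{k+1})-\xi(t_k)|\le C\|\nu_{k+1}-\nu_k\|_U$. We interpolate linearly and stop when $t=T_0$ or $\rho(\xi)=r_0$. This gives \eqref{xi}.

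Rescale $B_{h_0}(\xi_n(t))$ to the unit disk. By \eqref{xi}, we may apply (G2) with the parameter $\e/h_0$, for any choice of times $t=t_\e$. Thus each of these disks carries an energy of at least $\pi L-o(L)$. Now \eqref{conc} and \eqref{kin} follow from \eqref{H} and \eqref{energy}.
\end{proof}

From now on, $j_*$ belongs to the configuration $\xi(t)$. At a nonsingular time, let $\theta$ solve $\Delta\theta=\div j$. We require $\theta=0$ on $\p\Omega$ in the Dirichlet case, and $\p_\nu\theta=0$ and mean zero in the Neumann case. Thus $\theta(y)=\int\Gamma(y,x)\div j(x)\,dx$ with a Green's function $\Gamma(y,x)=\frac1{2\pi}\log|x-y|+\text{regular part}$. Put $\hat\jmath=j_*+\nabla\theta$.

\begin{lemma}\label{lem:hodge}
We have $\|\theta\|_{H^2}\le C\|\f\|_2$ and $\|j-\hat\jmath\|_1\le\e^c$.
\end{lemma}

\begin{proof}
The first bound holds because $|\div j|\le|\f|$. Write a vector field $X$ with $|X|\le1$ as $\nabla\phi+i\nabla\psi$, where $\phi$ and $\psi$ are bounded in $W^{1,4}(\Omega)\subset C^{0,1/2}$. We take $\phi|_{\p\Omega}=0$ in the Dirichlet case and $\psi|_{\p\Omega}=0$ in the Neumann case. The field $j-\hat\jmath$ is divergence free, and its tangential or normal trace, respectively, vanishes. Therefore
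\[
\int X\cdot(j-\hat\jmath)=-2\Big(\int\psi J-\pi\sum_nd_n\psi(\xi_n)\Big).
\]
For $0<s<1$, we can approximate $\psi$ uniformly within $Cs$ by a $C/s$-Lipschitz function that vanishes on $\p U$. By \eqref{xi}, the right-hand side is then $O(sL+\e^c/s)$. Take $s=\e^{c/2}$.
\end{proof}

\section{The stress tensor and the vorticity flux}

We first show that bubbles do not contribute to the stress. The slicing argument in the proof is a form of the concentration-cancellation of DiPerna and Majda \cite{DM}.

\begin{lemma}\label{lem:stress}
Let $t\in(0,T_\e]$ be nonsingular. Suppose that $X\in C_0^\infty(\Omega;\R^2)$ vanishes within distance $h_0$ of $\p\Omega$ and is constant on each $B_{h_0}(\xi_n(t))$. Then
\begin{multline*}
\int X\cdot\div S=\sum_nX(\xi_n)\cdot\nabla_nW(\xi)+\int(\zeta+X\cdot\nabla\theta)\div j\\
+O\big(\e^c\|X\|_{C^2}(1+\|\f\|_2^2)\big),
\end{multline*}
where $\zeta=X\cdot j_*+2\pi\sum_nd_nX(\xi_n)\cdot i\nabla_y\Gamma(\xi_n,\cdot)$. If $|X|\le C$, then
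\begin{equation}\label{zeta}
|\zeta|\le\frac{C}{h_0+\min_n|x-\xi_n(t)|}.
\end{equation}
\end{lemma}

\begin{proof}
We show that $S$ can be replaced by $S[\hat\jmath]$ in $\int\nabla X:S$, up to the stated error. Cover $Y=\supp\nabla X$ by the squares of a grid of side $\ell=\e^b$, with a small $b>0$. Call $Q$ \emph{bad} if $\int_{3Q}e>\eta_0$. There are at most $CL$ bad squares. Let $Y'$ be the part of $Y$ outside of them, and put $F=1+\|\f\|_2^2$.

By \eqref{tensor},
\[
|S-S[j]|\le C\big(|\nabla m_3|^2+\e^{-2}m_3^2+\e^2|\nabla\m|^4\big).
\]
Hence Lemma~\ref{lem:small} gives $\int_{Y'}|S-S[j]|\le C\e^2L\ell^{-2}F$. By Lemmas~\ref{lem:small} and \ref{lem:hodge}, the norms of $j$ and $\hat\jmath$ in $L^4(Y')$ are at most $C(\ell^{-1}+\|\f\|_2)$. Interpolating $L^{4/3}$ between $L^1$ and $L^4$, we find
\[
\int_{Y'}|S[j]-S[\hat\jmath]|\le C\|j-\hat\jmath\|_1^{2/3}(\ell^{-1}+\|\f\|_2)^{4/3}.
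\]
For small $b$ it follows that $A=S-S[\hat\jmath]$ satisfies $\int_{Y'}|A|\le\e^cF$.

On $Y$ we have $\div A=\langle\f,\nabla\m\rangle-\hat\jmath\,\Delta\theta$. Fix indices $k,l$ and consider the vector field $Z=\p_lX_k\,(A_{k1},A_{k2})$. It has compact support, and $\|\div Z\|_1\le CL\|X\|_{C^2}F$. By the divergence theorem, the same quantity bounds the integral of $Z_l$ over every line $\{x_l=y\}$. The values of $y$ for which this line meets a bad square form a set of measure at most $CL\ell$. The other lines meet $Y$ only in $Y'$. Therefore
\[
\Big|\int\nabla X:A\Big|\le C(\e^c+L^2\ell)\|X\|_{C^2}F.
\]

It remains to expand $S[j_*+\nabla\theta]$. The term $S[j_*]$ is given by \eqref{gradW}. For the others we use the identity $\div S[y]=(\div y)y+(\curl y)iy$ and its polarization. Their contribution is
\[
\int X\cdot(j_*+\nabla\theta)\Delta\theta+2\pi\sum_nd_nX(\xi_n)\cdot i\nabla\theta(\xi_n),
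\]
and we express $\nabla\theta(\xi_n)$ through $\Gamma$. Finally, the singular part of $\zeta$ at $\xi_n$ is
\[
d_n\,(X(x)-X(\xi_n))\cdot\frac{i(x-\xi_n)}{|x-\xi_n|^2}.
\]
It vanishes in $B_{h_0}(\xi_n)$, which gives \eqref{zeta}.
\end{proof}

The Cauchy-Schwarz inequality and \eqref{kin} do not suffice to control the term with $\zeta$. We use the heat equation contained in \eqref{current} instead.

\begin{lemma}\label{lem:drag}
Suppose that $\zeta=\zeta_\e\in C_0^\infty((0,T_\e)\times\Omega)$ satisfies \eqref{zeta} and has moderate $C^2$ norm. Then $\iint\zeta\div j\to0$.
\end{lemma}

\begin{proof}
Since $\|m_3\|_2\le C\e\sqrt L$, the integral $\iint\zeta\,\p_tm_3$ is negligible. By \eqref{current}, it suffices to show that $\iint\zeta j_0=o(L)$. Extend $\zeta$ by zero to $\R\times\R^2$ and put
\[
w_0(t)=\int_0^\infty e^{-s}e^{s\Delta}\zeta(t+\alpha s)\,ds,\qquad\text{so that}\quad-\alpha\p_tw_0-\Delta w_0+w_0=\zeta.
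\]
This function vanishes near $t=T_\e$ and has moderate $C^2$ norm. By \eqref{zeta}, $\zeta(t)$ is bounded in $L^{3/2}$, and
\[
\|e^{s\Delta}\zeta\|_{H^1}\le C(s^{-1/6}+s^{-2/3}),\qquad\|\nabla e^{s\Delta}\zeta\|_\infty\le\frac C{\sqrt s\,(h_0+\sqrt s)}.
\]
Hence $\|w_0(t)\|_{H^1}\le C$ and $\|w_0(t)\|_{C^1}\le C\log\frac1{h_0}=CL^{1/3}$.

Let $w=\chi w_0$, where $\chi\in C_0^\infty(\Omega)$ is fixed and equals $1$ at distance at least $r_0/2$ from $\p\Omega$. Then $-\alpha\p_tw-\Delta w-\zeta$ is bounded in $L^2(\Omega)$, uniformly in $t$. We use \eqref{kin} and then the two identities in \eqref{current}. The term with $\p_tm_3$ is again negligible, so
\begin{align*}
\iint\zeta j_0&=-\iint(\alpha\p_tw+\Delta w)j_0+o(L)\\
&=\iint(\nabla\p_tw\cdot j-j_0\Delta w)+o(L)\\
&=-\int\nabla w(0)\cdot j(0)-2\iint\nabla w\cdot V+o(L).
\end{align*}
The first term is $O(\sqrt L)$.

In the second term we may cut off $\nabla w$ for $t\le L^{-4}$, by \eqref{crude}. For fixed $x_2$, consider $u(s,x_1)=m(s/\sqrt L,x_1,x_2)$. Then $J(u)\,ds\,dx_1=V_1\,dt\,dx_1$. The integral of $G_\e(u)$ over $x_2$ is at most $C(L^{-1/2}L^2+L^{1/2}L)=CL^{3/2}$. We apply (G3) to $u$ and integrate in $x_2$, and we treat $V_2$ in the same way. This gives
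\[
\Big|\iint\nabla w\cdot V\Big|\le CL^{1/3}L^{1/2}=o(L).\qedhere
\]
\end{proof}

The next lemma says that only the vortices transport vorticity.

\begin{lemma}\label{lem:frozen}
Let $I\subset[0,T_\e]$ be an interval. Suppose that the support of $X\in C_0^\infty(\Omega;\R^2)$ has distance at least $3h_0$ from $\p\Omega\cup\bigcup_n\xi_n(I)$. Then
\[
\Big|\int_I\int X\cdot v\Big|\le\e^c\|X\|_{C^3}.
\]
\end{lemma}

\begin{proof}
Assume that $\|X\|_{C^3}=1$. Cover $\supp X$ by grid squares of side $\ell=\e^b$, where $b>0$ will be small compared with the exponent in Lemma~\ref{lem:stress}. Apply \eqref{conse} in its exact form, in which the dissipation has a sign, to a cut-off function for $3Q$ in $5Q$. This gives
\[
\sup_{t\le T_\e}\int_{3Q}e(t)\le\int_{5Q}e(0)+\frac C\ell\int_0^{T_\e}\!\!\int_{5Q}|p|.
\]
We sum over $Q$ and use \eqref{crude}. It follows that at most $CL^2/\ell$ squares are bad at some time. Choose $\chi$ with values in $[0,1]$, equal to $1$ on these squares, with $|\supp\chi|\le CL^2\ell$ and $|\nabla^k\chi|\le C\ell^{-k}$ for $k\le3$.

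Test \eqref{vV} with $i(1-\chi)X$. The last two terms contribute $O(\e L^2/\ell)$. For the first term we use $\|m_3\|_4^4\le C\e^2L$ and the $L^4$ bound for $\nabla\m$ from Lemma~\ref{lem:small}. Its contribution is $O(\e^{1/2}L^C/\ell)$. So $\int_I\int(1-\chi)X\cdot v$ is negligible.

For the remaining part, let $\Phi=\frac1{2\pi z}*(\chi X)$, so that $(\p_1+i\p_2)\Phi=\chi X$. By the H\"older and Calder\'on-Zygmund inequalities,
\[
\|\Phi\|_\infty+\|\nabla\Phi\|_4\le C\|\chi X\|_4\le C(L^2\ell)^{1/4},\qquad\|\Phi\|_{C^3}\le C\ell^{-3}.
\]
Let $\eta$ equal $1$ on $\supp X$, be supported within distance $h_0$ of this set, and have moderate $C^3$ norm. Write $\eta\Phi=\phi+i\psi$ with real $\phi,\psi$. Then
\[
\chi X=\nabla\phi+i\nabla\psi-\Phi\nabla\eta.
\]
The norms $\|\phi\|_\infty$, $\|\psi\|_\infty$, $\|\nabla\psi\|_4$, and $\|\Phi\nabla\eta\|_\infty$ are negligible. Thus the contribution of $\nabla\phi$ is negligible by \eqref{consw}, and that of $\Phi\nabla\eta$ by \eqref{crude}. Finally, by \eqref{momentum},
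\[
i\nabla\psi\cdot v=\alpha\nabla\psi\cdot p+\nabla\psi\cdot\div S.
\]
The integral of the first term is negligible by \eqref{conse}. The field $\nabla\psi$ vanishes near the vortices, so Lemma~\ref{lem:stress} bounds the integral of the second term by
\[
C\big(h_0^{-1}\|\nabla\psi\|_4+\e^c\|\psi\|_{C^3}\big)\int_I(1+\|\f\|_2^2)\,dt.
\]
This is negligible if $b<c/4$.
\end{proof}

\section{The motion law}\label{sec:law}

Fix $n$ and a cut-off function $\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_2$. Let $\sqrt{h_0}\le r\le L^{-5}$. We call $I=[s,t]\subset[0,T_\e]$ an \emph{$r$-interval} if $\xi_n(I)\subset\overline{B_r(x_I)}$, where $x_I=\xi_n(s)$. We then put
\[
\chi_I=\chi\Big(\frac{x-x_I}r\Big),\qquad v_I=\int_I\int\chi_Iv,\qquad\Delta_I\xi_n=\xi_n(t)-\xi_n(s).
\]
By \eqref{consw} and Lemma~\ref{lem:frozen},
\begin{equation}\label{moment}
v_I=\Big[\int(x-x_I)\chi_I\,\omega\Big]_s^t+O\big(r\,\sigma(I\times B_{3r}(x_I))+\e^c\big).
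\end{equation}

\begin{lemma}\label{lem:local}
If $\cI$ is a family of at most $1/h_0$ non-overlapping $r$-intervals, then
\[
\sum_{I\in\cI}\Big|\pi\alpha_0\Delta_I\xi_n+iv_I+\int_I\nabla_nW(\xi)\,dt\Big|=o(1+r\,\#\cI).
\]
\end{lemma}

\begin{proof}
Let $u_I$ be a unit vector in the direction of the term belonging to $I$. Put $\psi_I=\chi_I\,u_I\cdot(x-x_I)$. We test \eqref{momentum} with the field $X$ that equals $\nabla\psi_I$ for $t\in I$ and vanishes at all other times.

By \eqref{conc}, we have $\alpha\int\psi_Ie=\pi\alpha_0\psi_I(\xi_n)+o(r)$ on $I$. Hence \eqref{conse} gives
\[
\alpha\iint X\cdot p=\pi\alpha_0\sum_Iu_I\cdot\Delta_I\xi_n+o(r\,\#\cI)+O(r).
\]
The field $\nabla\psi_I-\chi_Iu_I$ vanishes in $B_{2r}(x_I)$. So by Lemma~\ref{lem:frozen},
\[
\iint X\cdot iv=\sum_Iu_I\cdot iv_I+o(1).
\]

For $\iint X\cdot\div S$ we use Lemma~\ref{lem:stress}. Its error term is negligible by \eqref{crude}. Since $\|X\|_4\le C\sqrt r$, we also have
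\[
\iint|X\cdot\nabla\theta\,\div j|\le C\sqrt r\int\|\f\|_2^2\,dt\le C\sqrt r\,L^2\to0.
\]
By \eqref{xi}, the function $\zeta$ has moderate $C^{0,1/2}$ norm on each set $I\times\Omega$. We cut it off near the boundary of $(0,T_\e)\times\Omega$ and mollify it, both at the scale $h_0^k$ with a large fixed $k$. This preserves \eqref{zeta} and changes $\zeta$ by $O(h_0)$ in $L^2$. Lemma~\ref{lem:drag} and \eqref{crude} now give $\iint\zeta\div j\to0$. Thus
\[
\iint X\cdot\div S=\sum_Iu_I\cdot\int_I\nabla_nW(\xi)\,dt+o(1).
\]
The three integrals add up to zero, and the lemma follows.
\end{proof}

We now look for intervals with $v_I\approx4\pi q\,\Delta_I\xi_n$. We use an elementary form of the principle that a curve of controlled length is nearly straight at most scales; cf.\ Jones \cite{Jo}.

\begin{lemma}\label{lem:law}
There is a step function $\lambda_n^\e$ with values in $\{0\}\cup\lambda(\frac12+\Z)$ such that
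\[
\sup_{t\le T_\e}\Big|\xi_n(t)-\xi_n(0)+\int_0^t\lambda_n^\e\nabla_nW(\xi)\,ds\Big|\to0.
\]
Moreover, for some $H\in[\sqrt{h_0},L^{-10}]$, we can divide $[0,T_\e]$ into at most $C/H$ intervals on which $\xi_n$ has oscillation at most $2H$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of scales.} For $h>0$, divide $[0,T_\e]$ into consecutive \emph{$h$-steps}. Each ends when $\xi_n$ first reaches distance $h$ from its position at the start of the step. An incomplete step may remain at the end. Let $\cN(h)$ be the number of complete steps. By \eqref{xi}, we have $1\le1+h\cN(h)\le CL^2$.

Let $P=\lceil L^5\rceil$, and consider the scales $P^{-2k}$ with $1\le k\le(\log L)^2$. They all exceed $\sqrt{h_0}$ for small $\e$. By the pigeonhole principle, two consecutive ones, $H$ and $h=H/P^2$, satisfy
\[
1+h\cN(h)\le(1+o(1))\Lambda,\qquad\text{where }\Lambda=1+H\cN(H).
\]
Put $r=Ph$. We say that a set has \emph{few} elements if their number is $o(\Lambda/h)$. Note that
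\begin{equation}\label{few}
\cN(h)-(P^2-3)\cN(H)\le o(\Lambda/h).
\end{equation}

\emph{Step 2: regular times.} Consider an $H$-step $[s^*,t^*]$, with direction $u=(\xi_n(t^*)-\xi_n(s^*))/H$. Let $\tau_0<\dots<\tau_M$ be the end points of complete $h$-steps that lie in it, and let $z_k=\xi_n(\tau_k)$. Then $u\cdot(z_M-z_0)\ge H-3h$. So the nonnegative numbers $\vartheta_k=1-u\cdot(z_{k+1}-z_k)/h$ satisfy
\[
\sum_k\vartheta_k\le M-(P^2-3).
\]
By \eqref{few}, the sum of the $\vartheta_k$ over all $H$-steps is $o(\Lambda/h)$, and few $h$-steps fail to lie in a complete $H$-step.

Call $k$ \emph{straight} if
\[
\frac{u\cdot(z_l-z_k)}{l-k}\ge\frac h2\qquad\text{for all }l\in\{0,\dots,M\}\setminus\{k\}.
\]
If $k$ is not straight, then the mean of $\vartheta_l$ over some block beginning or ending at $k$ exceeds $\frac12$. By the Hardy-Littlewood maximal inequality, this happens for at most $C\sum_l\vartheta_l$ indices.

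The measure $\mu=(e(s^*)+e(t^*))\,dx+\sigma([s^*,t^*]\times\cdot\,)$ has mass at most $CL$. Call $k$ \emph{regular} if it is straight and $\mu(B_{4r}(z_k))\le1/L$. The disks $B_{4r}(z_k)$ with straight $k$ cover no point more than $CP$ times. Hence at most $CPL^2=o(P^2)$ straight indices are not regular. Summing over the $H$-steps, we see that few indices are not regular.

\emph{Step 3: the vorticity at a regular time.} Let $k$ be regular and $z=z_k$. We claim that there is $q\in\frac12+\Z$ such that
\begin{equation}\label{point}
\int\phi\,\omega(\tau_k)=4\pi q\,\phi(z)+o(r)
\end{equation}
for all $\phi\in C_0^\infty(B_{4r}(z))$ with $|\nabla\phi|\le C$ and moderate $C^4$ norm. The error is uniform in $k$.

Divide $B_{21h}(z)\setminus B_{20h}(z)$ into $P$ annuli of equal width. One of them, $A$, satisfies $\int_Ae(\tau_k)\le CL/P=o(1)$. Let $\eta$ be a radial cut-off function with moderate derivatives that drops from $1$ to $0$ across $A$. Choose a concentric circle $\p B\subset A$ with $\int_{\p B}e\le CL/h$. Then $\sup_{\p B}|m_3|$ and $\int_{\p B}|m_3||\nabla\m|$ are negligible. By \eqref{xi},
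\[
\frac12\int_{\p B}j\cdot\tau=\int_BJ=\int\eta J+o(1)=\pi d_n+o(1).
\]
So the winding number on $\p B$ is $d_n$. By \eqref{degree}, $\int\eta\omega=4\pi q+o(1)$ with $q\in\frac12+\Z$. Since $hL=o(r)$, it follows that $\int\eta\phi\omega=4\pi q\phi(z)+o(r)$.

Next, use a partition of unity to write $(1-\eta)\phi=\phi_++\phi_-$, where $\phi_\pm$ is supported in $\{\pm u\cdot(x-z)\ge-h\}\setminus B_{20h}(z)$. Each point $y\in\xi_n([s^*,\tau_k])$ is within $2h$ of some $z_l$ with $l\le k$. As $k$ is straight,
\[
u\cdot(y-z)\le-\tfrac12|y-z|+3h.
\]
Hence $\supp\phi_+$ has distance at least $h$ from $\xi_n([s^*,\tau_k])$. The other vortices stay far away, because $\rho(\xi)\ge r_0$. Lemma~\ref{lem:frozen} and \eqref{consw}, applied on $[s^*,\tau_k]$, give
\[
\Big|\int\phi_+\omega(\tau_k)\Big|\le Cr\,\mu(B_{4r}(z))+\e^c=o(r).
\]
The same argument on $[\tau_k,t^*]$ applies to $\phi_-$. This proves \eqref{point}.

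\emph{Step 4: conclusion.} In each $H$-step, choose the residue class modulo $P$ that contains the fewest non-regular indices. Let $\cI$ consist of all intervals $I=[\tau_k,\tau_{k+P}]$, with $k$ in the chosen class, such that $k$ and $k+P$ are regular and $|I|\le\sqrt r$. The last condition excludes at most $T_0/\sqrt r$ intervals, which contain at most $T_0\sqrt r/h$ steps. At most $2P$ steps are lost at the ends of each $H$-step. Hence few $h$-steps lie outside the intervals of $\cI$.

Each $I\in\cI$ is an $r$-interval, and $r\,\#\cI\le h\cN(h)\le2\Lambda$. Apply \eqref{point} to the components of $(x-x_I)\chi_I$ at both ends of $I$. At the left end the main term vanishes. So \eqref{moment} gives
\[
v_I=4\pi q_I\Delta_I\xi_n+o(r)\qquad\text{with }q_I\in\tfrac12+\Z.
\]
Since $|\lambda(q_I)|\le1/(2\pi)$, Lemma~\ref{lem:local} yields
\begin{equation}\label{sum}
\sum_{I\in\cI}\Big|\Delta_I\xi_n+\lambda(q_I)\int_I\nabla_nW(\xi)\,dt\Big|=o(\Lambda).
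\end{equation}
In particular,
\[
\Lambda-1=H\cN(H)\le\sum_{I\in\cI}|\Delta_I\xi_n|+o(\Lambda)\le C+o(\Lambda).
\]
Therefore $\Lambda\le C$, which is the second assertion.

Put $\lambda_n^\e=\lambda(q_I)$ on $I\in\cI$, and $\lambda^\e_n=0$ elsewhere. The steps outside $\cI$ have total displacement $o(1)$. A part of a single interval of $\cI$ contributes $O(\sqrt r)$. So the first assertion follows from \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:law}, $\xi$ is within $o(1)$ of a curve with bounded Lipschitz constant. Along a subsequence, $T_\e$ converges to some $T'$, the curves $\xi$ converge uniformly to a Lipschitz curve $a$, and $\lambda_n^\e$ converges weakly* in $L^\infty$ to a function $\lambda_n$ with values in $K$. We have $T'=T_0$ or $\rho(a(T'))=r_0$, and in particular $T'>0$. On $[0,T')$ we obtain \eqref{relaxed}, while \eqref{conv} follows from \eqref{xi} and \eqref{conc}.

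Now let $r_0\to0$ and $T_0\to\infty$, and take a diagonal sequence. The limit curves are consistent by \eqref{conv}. Let $T$ be the supremum of the times $T'$. If $T<\infty$, then $\liminf_{t\to T}\rho(a(t))=0$. The speed is bounded on each set $\{\rho\ge r_0\}$, so in fact $\rho(a(t))\to0$.
\end{proof}

\section{Core energies}

Extension by $(x/|x|,0)$ shows that $\gamma_q(R)$ is non-increasing in $R$. It is bounded below by (G2). Replacing $m_3$ by $-m_3$ or by $|m_3|$, we see that $\gamma_{-q}=\gamma_q\ge\gamma_{1/2}$. Thus $\gamma_{1/2}$ is the usual core energy of Hang and Lin \cite{HL}, and $\kappa_{\pm1/2}=4\pi$.

The next lemma shows that $\kappa_q>0$. It rests on the observation of Brezis and Coron \cite{BC} that a bubble can be inserted at a cost below $4\pi$. We need a gain that is uniform in $R$. For this we minimize a relaxed energy in the spirit of \cite{BBC}.

\begin{lemma}\label{lem:gap}
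For every $q\in\frac12+\Z$, we have $|\gamma_{q+1}-\gamma_q|<4\pi$. Consequently $\kappa_q>0$ and
\begin{equation}\label{gap}
\gamma_{q'}+4\pi|q'-q|\ge\gamma_q+\kappa_q\qquad\text{for all }q'\ne q.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: inserting a bubble.} Let $\m$ be smooth near a point, which we take as the origin $z=0$. Let $w$ represent $\m$ in a stereographic coordinate with $w(0)=0$. Depending on the orientation of this coordinate,
\begin{equation}\label{bogo}
e_1(\m)\mp\omega(\m)=\frac{8|w_{\bar z}|^2}{(1+|w|^2)^2}+\Pi(w),
\end{equation}
where $\Pi$ represents $m_3^2/2$ and has bounded gradient. Let $\eta$ be a cut-off function for $B_{r/2}$ in $B_r$. For $s\in\C\setminus\{0\}$, let $\m_s$ be represented by $w+s\eta/z$. This function has one simple pole, so $\cQ(\m_s)=\cQ(\m)\pm1$.

Evaluate the right-hand side of \eqref{bogo} at $w+s\eta/z$. Its derivative in $s$ is bounded by $C_r/|z|$ for $|s|\le1$, so we may differentiate under the integral. Since $\int\eta_{\bar z}/z=-\pi$, we obtain, as $s\to0$,
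\begin{equation}\label{insert}
\int\big(e_1(\m_s)-e_1(\m)\big)=4\pi-16\pi\Re\big(s\,\overline{w_{\bar z}(0)}\big)+O(r|s|)+o(|s|).
\end{equation}
Maps that are smooth in the interior are dense in $\mathcal A_R$. Hence
\begin{equation}\label{weakgap}
|\gamma_{q+1}(R)-\gamma_q(R)|\le4\pi.
\end{equation}
If $w_{\bar z}(0)\ne0$, we can fix $r$ and $s$ such that the cost \eqref{insert} is less than $4\pi$. The same modification then costs at most $4\pi-c$ for all maps that are sufficiently close to $\m$ in $C^1(B_r)$.

\emph{Step 2: relaxed minimizers.} The functionals
\[
\int\Big(\frac12|\nabla\m|^2\pm\omega\Big)=\frac12\int|\p_2\m\pm\m\times\p_1\m|^2
\]
are weakly lower semicontinuous. Hence $\int e_1+4\pi|\cQ-q|$ has a minimizer $\m_R$ in $\mathcal A_R$. By \eqref{weakgap}, the minimum equals $\pi\log R+\gamma_q(R)$. As $\cQ$ is locally constant, $\m_R$ is a weak solution of $\f=0$ with $\e=1$. Its tension field is bounded, so it is smooth in $B_R$ \cite{He,Mo}. We extend it by $(x/|x|,0)$.

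We apply the second part of (G2) three times. With $\e=1$ and \eqref{EG}, it gives $\|m_{R,3}\|_{H^1}\le C$. With a small fixed $\e$, it gives $\int m_{R,3}^4\ge c$. Finally, let $\chi$ vanish on $B_1(x)$ and equal $1$ outside $B_2(x)$, where $|x|\le R+1$. The bound for $m_{R,3}$ yields
\[
\pi\log R-C\le G_1(\chi m_R;B_{2R})\le\pi\log R+C-\int_{B_1(x)}e_1(\m_R).
\]
So the energy on unit disks is uniformly bounded.

\emph{Step 3: the limit $R\to\infty$.} Summing Ladyzhenskaya's inequality over unit disks gives
\[
\int m_{R,3}^4\le C\|m_{R,3}\|_{H^1}^2\sup_x\int_{B_1(x)}m_{R,3}^2.
\]
After translations, a subsequence of $\m_R$ therefore converges weakly in $H^1_{\mathrm{loc}}(\R^2)$ to a map $\m$ with $0\ne m_3\in H^1(\R^2)$. The translated disks converge to a plane or a half-plane, outside of which $m_3=0$. Inside, Lemma~\ref{lem:small} and elliptic regularity give local $C^1$ convergence away from a locally finite set.

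The set $\{0<|m_3|<1\}$ has positive measure. So it contains a disk on which the convergence is in $C^1$. There $\m$ is smooth, and its tension field $m_3(\mathbf e_3-m_3\m)$ does not vanish. Thus $\m$ is neither holomorphic nor antiholomorphic in this disk. By Step 1, for large $R$ we can both raise and lower $\cQ(\m_R)$ by one, at a cost of at most $4\pi-c$. Minimality forces $\cQ(\m_R)=q$. Therefore $\gamma_{q\pm1}\le\gamma_q+4\pi-c$.

As $q$ is arbitrary, the first claim follows. For \eqref{gap}, note that $\gamma_{q'}+4\pi|q'-q|\ge\gamma_{q\pm1}+4\pi$, with the sign of $q'-q$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\m_\e\in H^1(\Omega;\Stwo)$, with boundary values $(g,0)$ in the Dirichlet case. Suppose that $E_\e(\m_\e)\le\pi NL+C_0$ and $\|J(m_\e)-\pi\sum_nd_n\delta_{a_n}\|_\Omega\to0$, where $\rho(a)\ge r_0$. Then along a subsequence,
\[
\omega(\m_\e)\to\omega_*=4\pi\sum_nq_n\delta_{a_n}+4\pi\beta
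\]
in the flat norm, where $q_n\in\frac12+\Z$, $\beta$ is a bubble measure for $a$, and $|\omega_*|(\Omega)\le C(C_0,r_0)$. Moreover,
\[
\liminf_{\e\to0}\big(E_\e(\m_\e)-\pi NL\big)\ge W(a)+\sum_n\gamma_{q_n}+4\pi|\beta|(\Omega).
\]
\end{lemma}

\begin{proof}
We pass to subsequences freely. By (G2) and \eqref{EG},
\begin{equation}\label{outer}
\int\Big(|\nabla m_3|^2+\frac{m_3^2}{\e^2}\Big)\le C,\qquad\limsup_{\e\to0}\int_{\Omega_r(a)}e\le\pi N\log\frac1r+C.
\end{equation}
In particular $m_3j\to0$ in $L^1$. The map $u=|m|m$ has $j(u)=(1-m_3^2)j$, so (G2) applies to it as well. By \eqref{tensor},
\[
|\nabla u|^2\le(1-m_3^2)|\nabla\m|^2+3|\nabla m_3|^2,\qquad1-|u|^2\le2m_3^2.
\]
It follows that $\int m_3^2|\nabla\m|^2\le C$. By \eqref{omegaJ}, $\omega$ converges to a measure $\omega_*$ with bounded mass.

Away from the vortices, $e\,dx$ converges to a measure $\mu\ge|\omega_*|$. There $m_\e$ converges weakly in $H^1$ to an $\mathbb S^1$-valued map $m_\infty$ with winding numbers $d_n$. By Fatou's lemma, on almost every circle about a given point the energy is bounded along a subsequence. Then \eqref{degree} shows that $\omega_*(B_s(x))\in4\pi\Z$ for $x\notin\{a_1,\dots,a_N\}$ and almost all small $s$. Hence $\omega_*=4\pi\beta$ away from the vortices, for a bubble measure $\beta$, and
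\[
\mu\ge\tfrac12|\nabla m_\infty|^2dx+4\pi|\beta|.
\]
Write $m_\infty=m_*e^{i\psi}$. The integral $\int_{\Omega_s(a)}j_*\cdot\nabla\psi$ reduces to integrals over the circles $\p B_s(a_n)$, on which $j_*\cdot\nu$ is bounded with mean zero. So it is $O(s\|\nabla\psi\|_{L^2(\Omega_s(a))})$. This gives
\begin{equation}\label{outer2}
\liminf_{\e\to0}\int_{\Omega_s(a)}e\ge\pi N\log\frac1s+W(a)+4\pi|\beta|(\Omega)-o_s(1),
\end{equation}
where $o_s(1)\to0$ as $s\to0$.

Each annulus $B_{r'}(a_n)\setminus B_r(a_n)$ has $\mu$-measure at least $\pi\log(r'/r)$. So \eqref{outer} implies that $\mu(\overline{B_{2r}(a_n)}\setminus B_r(a_n))\to\pi\log2$ as $r\to0$. By Fatou's lemma, there are arbitrarily small $s$ such that, for all $n$ and along a subsequence, $\mu(\p B_s(a_n))=0$, the maps $\m_\e$ converge uniformly to $(m_\infty,0)$ on $\p B_s(a_n)$, and
\[
s\int_{\p B_s(a_n)}e\le\pi+o_s(1).
\]
On this circle write $m=|m|e^{i(d_n\vartheta+\varphi)}$, where $\vartheta$ is the polar angle. For small $\e$ we then have
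\[
s\int_{\p B_s(a_n)}\big(|\p_\tau\varphi|^2+|\p_\tau m_3|^2+\e^{-2}m_3^2\big)=o_s(1).
\]
Extend $\m_\e$ from $B_s(a_n)$ to $B_{2s}(a_n)$ by interpolating $m_3$ to $0$ and $\varphi$ to its mean, linearly in the radius. This adds the energy $\pi\log2+o_s(1)$. The added vorticity tends to $0$ with $\e$. By \eqref{degree}, the extension has total vorticity $\omega_*(\{a_n\})=4\pi q_n$ for small $\e$, and $q_n\in\frac12+\Z$. After scaling, a rotation of the target, and a reflection if $d_n=-1$, it is admissible for $\gamma_{\pm q_n}(2s/\e)$. Hence
\[
\int_{B_s(a_n)}e\ge\pi\log\frac s\e+\gamma_{q_n}-o_s(1).
\]
Add this to \eqref{outer2} and let $s\to0$.
\end{proof}

\section{Bounded excess energy}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Constants may depend on a compact subinterval of $[0,T)$.

\emph{Step 1: the limiting vorticity.} By (G2) and \eqref{energy}, for every $t<T$,
\begin{equation}\label{kin2}
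\alpha\int_0^t\|\p_t\m\|_2^2+\sigma_\e((0,t]\times\overline\Omega)\le C.
\end{equation}
The atoms of $\sigma_\e$ have mass at least $2\pi$. So we may assume that $\sigma_\e$ converges to a measure $\sigma_*$ on $[0,T)\times\overline\Omega$ that consists of locally finitely many atoms. Let $\Sigma$ be the set of their times.

By Lemma~\ref{lem:lower}, we may assume \eqref{omega} on a countable dense set of times that contains $\Sigma\cup\{0\}$. Let $t\notin\Sigma$, and let $\phi\in C_0^\infty(\Omega)$ be constant near each $a_n(t)$. For $s$ close to $t$, Lemma~\ref{lem:frozen} and \eqref{consw} give $\int\phi\,(\omega(t)-\omega(s))\to0$. Such functions determine a measure, so \eqref{omega} holds for all $t$.

For $s<t$, put $A_n=a_n([s,t])$. The same argument shows that
\begin{equation}\label{charge}
|\omega_*(t)(O)-\omega_*(s)(O)|\le\sigma_*([s,t]\times O)
\end{equation}
for every open set $O\subset\Omega$ whose boundary does not meet $\bigcup_nA_n$. Call an interval \emph{short} if it does not meet $\Sigma$ and the sets $A_n$ are disjoint. For a short interval $[s,t]$, the measure $\nu=\omega_*(t)-\omega_*(s)$ satisfies
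\begin{gather}
\supp\nu\subset\bigcup_nA_n,\qquad\nu(A_n)=0,\label{P1}\\
\pi\alpha_0(a_n(t)-a_n(s))+i\int_{A_n}x\,d\nu+\int_s^t\nabla_nW(a)=0.\label{P2}
\end{gather}
Indeed, \eqref{P1} follows from \eqref{charge}. For \eqref{P2}, intersect the partition from Lemma~\ref{lem:law} with $[s,t]$ and apply Lemma~\ref{lem:local} with $r=2H$. By Lemma~\ref{lem:frozen}, each $\chi_I$ can be replaced by one fixed function that equals $1$ near $A_n$ and $0$ near the other arcs. Then \eqref{consw} and Lemma~\ref{lem:frozen} give $\sum_Iv_I\to\int_{A_n}x\,d\nu$.

\emph{Step 2: the motion law.} By \eqref{P1} and \eqref{P2}, $|\int_s^t\nabla_nW|\le C\diam A_n$. Hence $|\nabla_nW|\le C|\dot a_n|$ almost everywhere. Where $\nabla_nW\ne0$, this gives $\Re\lambda_n\ge\pi\alpha_0|\lambda_n|^2\ge c$.

Let $I$ be a short open interval on which $\nabla_nW(a)\ne0$ and its direction is sufficiently close to a fixed unit vector $u$. Then $u\cdot a_n$ is strictly decreasing, so $a_n$ is injective on $I$. For $s<\tau<t$ in $I$, apply \eqref{P1} on $[s,\tau]$ and on $[\tau,t]$. This gives
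\begin{equation}\label{qformula}
4\pi q_n(\tau)=\omega_*(s)\big(a_n([s,\tau])\big)-\omega_*(t)\big(a_n([s,\tau))\big).
\end{equation}
The number of atoms of $\omega_*$ is uniformly bounded. So $q_n$ has finitely many discontinuities in $I$.

If $q_n$ is constant on $(s,t)$, then \eqref{P1} and \eqref{qformula} show that $\nu=4\pi q_n(\delta_{a_n(t)}-\delta_{a_n(s)})$ on $A_n$. Now \eqref{P2} is the integrated form of \eqref{Thiele}. On the set where $\nabla_nW=0$, we have $\dot a_n=0$ almost everywhere. Thus \eqref{Thiele} holds almost everywhere in $[0,T)$.

\emph{Step 3: the jumps do not accumulate.} Fix $t_0\in[0,T)$. Let $Z$ be the set of all $n$ such that $q_n$ is not constant on any interval $(t_0,t_1)$. Suppose that $Z\ne\emptyset$. Define $\tilde a$ by $\tilde a(t_0)=a(t_0)$, keeping $\tilde a_n$ fixed for $n\in Z$ and solving \eqref{Thiele} with the charges $q_n(t_0+)$ for $n\notin Z$. The functions $F_n(t)=\nabla_nW(\tilde a(t))$ are analytic. By \eqref{relaxed} and Gronwall's inequality, for $t>t_0$ close to $t_0$,
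\[
|a(t)-\tilde a(t)|\le C\int_{t_0}^t\max_{n\in Z}|F_n|.
\]
If $F_n\equiv0$ for all $n\in Z$, then these vortices are at rest. By \eqref{P1} their charges are constant, a contradiction.

Otherwise, choose $n\in Z$ such that $F_n$ has the least order of vanishing $k$ at $t_0$. Then
\[
\nabla_nW(a(t))=y\,(t-t_0)^k+O((t-t_0)^{k+1})\qquad\text{with }y\ne0.
\]
So Step 2 applies on an interval $(t_0,t_1)$, and $q_n$ has finitely many discontinuities there. This is again a contradiction. The argument to the left of $t_0$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The statements about $\kappa_q$ were proved in the previous section. For later use, we allow an initial bubble of degree $\pm1$ at a point $b$. That is, we assume
\[
\omega(\m_\e^0)\to4\pi\sum_nq^0_n\delta_{a^0_n}+4\pi k\delta_b,\qquad D-4\pi|k|<\kappa:=\min_n\kappa_{q^0_n},
\]
where $k\in\{0,\pm1\}$. Here $b\in\Omega$ does not lie on the trajectories of the maximal solution $\bar a$ of \eqref{Thiele} with the charges $q^0$. The theorem is the case $k=0$.

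Consider any subsequence as in Theorem~\ref{thm:bounded}, with limit curve $a$. By \eqref{Thiele},
\[
\pi\alpha_0\int_0^t|\dot a|^2=W(a^0)-W(a(t)).
\]
By \eqref{kin2} we can apply (G4). Together with \eqref{energy} and Lemma~\ref{lem:lower}, it gives for $t\notin\Sigma$
\begin{equation}\label{budget}
\sum_n\big(\gamma_{q_n(t)}-\gamma_{q^0_n}\big)+4\pi|\beta(t)|(\Omega)+\sigma_*([0,t]\times\overline\Omega)\le D.
\end{equation}

Suppose that $q\ne q^0$ on some open interval, and let $t_0\ge0$ be the left end point of the first such interval. Then $a=\bar a$ on $[0,t_0]$. Choose $t>t_0$ close to $t_0$ with $t\notin\Sigma$ and $q(t)\ne q^0$. If $t_0=0$, let $s=0$. Otherwise choose $s<t_0$ close to $t_0$ with $s\notin\Sigma$ and $q(s)=q^0$. There are disjoint open disks $O_n\supset a_n([s,t])$ and $O\ni b$, such that no vortex meets $\overline O$ up to time $t$.

By \eqref{charge}, for $\tau\le t$,
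\[
4\pi|k|\le4\pi|\beta(\tau)|(O)+\sigma_*([0,\tau]\times O).
\]
So for $\tau\in(0,t]\setminus\Sigma$, inequality \eqref{budget} implies
\begin{equation}\label{budget2}
\sum_n\Big(\gamma_{q_n(\tau)}-\gamma_{q^0_n}+4\pi|\beta(\tau)|(O_n)+\sigma_*([0,\tau]\times O_n)\Big)<\kappa\le4\pi.
\end{equation}
If $s>0$, the choice $\tau=s$ shows that $\beta(s)$ vanishes on each $O_n$. If $s=0$, this holds by assumption. Hence \eqref{charge} gives
\[
4\pi|q_n(t)-q^0_n|\le4\pi|\beta(t)|(O_n)+\sigma_*([s,t]\times O_n).
\]
Inserting this into \eqref{budget2} with $\tau=t$, we obtain a contradiction to \eqref{gap}.

So $q=q^0$ except at isolated times, and $a=\bar a$. The maximal times agree by the last statement of Theorem~\ref{thm:main}.

Now let $k=0$. By \eqref{budget}, $\beta=0$ except at isolated times, and $\sigma_*$ has total mass less than $4\pi$. The left-hand side of \eqref{charge} is a multiple of $4\pi$, so it vanishes. Hence $q(t)=q^0$ and $\beta(t)=0$ at the exceptional times, too. The limits do not depend on the subsequence, and so the entire family converges.
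\end{proof}

\section{Comments on optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In the diagonal arguments below, we measure the convergence of $J$ and $\omega$ in the flat norm.

(1) Fix $R$ and choose near-minimizers for $\gamma_{d_nq_n^0}(R)$. Scale them to $B_{\e R}(a^0_n)$, and conjugate the planar component if $d_n=-1$. Multiply this component by the smooth unimodular function $m_*\,((x-a_n^0)/|x-a_n^0|)^{-d_n}$. Use $(m_*,0)$ outside of the disks. As $\e\to0$, the Jacobians and vorticities of these maps have the required limits. The limit of $E_\e-\pi NL$ is as close as we wish to $W(a^0)+\sum_n\gamma_{q_n^0}(R)$. We approximate by smooth maps in $H^1$, without changing them near $\p\Omega$, and let $R\to\infty$ sufficiently slowly.

(2) Take the data from (1) for the charges $(-q_1^0,q_2^0,\dots,q_N^0)$, and let $\bar a$ be the corresponding solution of \eqref{Thiele}. Choose a point $b$ that is not on its trajectories. Insert a bubble of degree $k=2q_1^0$ at $b$, as in Step 1 of the proof of Lemma~\ref{lem:gap}, with $s=s_\e$ sufficiently small. This adds $4\pi+o(1)$ to the energy and $4\pi k\delta_b$ to the limit of the vorticity. The limit of the Jacobian is unchanged. By the proof of Theorem~\ref{thm:stable}, the vortices follow $\bar a$.

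The trajectories have measure zero, so we can let $b\to a_1^0$ along admissible points, sufficiently slowly as $\e\to0$. The limiting initial vorticity is then $4\pi\sum_nq_n^0\delta_{a_n^0}$. Since $\gamma_{-1/2}=\gamma_{1/2}$, we have $D=4\pi$.

(3) Take the data from (1) with all charges equal to $l+\frac12$. By Theorem~\ref{thm:stable}, the vortices solve $\dot a_n=-\lambda(l+\frac12)\nabla_nW(a)$. As $l\to\infty$, the existence times tend to infinity, and the solutions converge locally uniformly to the constant $a^0$. Let $l=l_\e\to\infty$ so slowly that \eqref{conv} holds with this limit and $E_\e(\m_\e^0)\le\pi NL+\min\{C_\e,\sqrt L\}$.
\end{proof}

Three questions are not answered here. In (2) the charge changes at $t=0$, and we do not know whether it can change at a positive time. We have realized all extreme points of $K$, but we do not know whether its other points occur. Finally, our results do not continue the motion beyond a collision.

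\end{document}
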